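\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\claim}[2]{\par\medskip\noindent{\bf Claim #1:} #2\par\smallskip\noindent{\bf Proof of Claim #1:}}
\newcommand{\claimdone}{$\Box$\par\medskip}
\newcommand{\T}{{\mathcal T}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\ov}{\overline}
\newcommand{\emb}{\hookrightarrow}

\title{A short proof of Robertson's conjecture\\ for graphs of bounded tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Robertson chain is a path with every edge doubled.
Robertson conjectured that the graphs excluding a fixed Robertson chain as a topological minor are well-quasi-ordered by the topological minor relation.
Liu and Thomas proved this for graphs of bounded tree-width, with vertices labelled by an arbitrary well-quasi-order.

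We give a short proof of their theorem.
We measure separations by a submodular function that prefers edge-cuts to vertex-cuts, so that an ordinary linked branch-decomposition already displays the cuts we need.
The excluded chain is used only once, to show that edge-disjoint paths of minimum total length have few common vertices.
Beyond elementary facts about well-quasi-orders, we assume only Menger's theorem and the sunflower lemma.
\end{abstract}

\section{Introduction}

All graphs are finite and may have loops and parallel edges.
A \emph{homeomorphic embedding} $\eta$ of a graph $H$ in a graph $G$ maps the vertices of $H$ injectively to vertices of $G$, each non-loop edge $uv$ to a path between $\eta(u)$ and $\eta(v)$, and each loop at $v$ to a cycle through $\eta(v)$.
We require that $\eta(e)$ contains $\eta(v)$ only if $v$ is an end of $e$, and that the images of two distinct edges share only images of their common ends.
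If such an $\eta$ exists, then $H$ is a \emph{topological minor} of $G$.

A \emph{quasi-order} is a set with a reflexive and transitive relation $\preceq$.
An infinite sequence $x_1,x_2,\ldots$ in it is \emph{bad} if there are no $i<j$ with $x_i\preceq x_j$.
A set that contains no bad sequence is \emph{well-quasi-ordered}, or \emph{wqo} for short.

Kruskal \cite{kruskal} proved that trees are wqo by the topological minor relation, and Nash-Williams \cite{nw} found a short proof using minimal bad sequences.
Mader \cite{mader} extended the theorem to graphs with boundedly many disjoint cycles.
For minors, Robertson and Seymour proved the corresponding statement for graphs of bounded tree-width \cite{rs4} and later for all graphs \cite{rs20}.

For topological minors, bounded tree-width is not enough.
The \emph{Robertson chain of length $k$} is obtained from a path with $k$ edges by replacing each edge by two parallel edges.
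These chains form an infinite antichain once their two ends are marked.
In the 1980's Robertson conjectured that, for each $k$, the graphs with no topological minor isomorphic to the chain of length $k$ are wqo by the topological minor relation (see \cite{ding}).
Ding \cite{ding} proved this for graphs that exclude the chain as a minor.
A proof of the whole conjecture is given in Liu's dissertation \cite{liu}.
Its first step is the following theorem, the main result of Liu and Thomas \cite{lt}.

\begin{theorem}[Liu and Thomas]\label{main}
Let $k,w$ be positive integers and let $(Q,\leq_Q)$ be a well-quasi-order.
For each $i\geq1$, let $G_i$ be a graph of tree-width at most $w$ that does not contain the Robertson chain of length $k$ as a topological minor, and let $\phi_i:V(G_i)\to Q$.
Then there are $j<j'$ and a homeomorphic embedding $\eta$ of $G_j$ in $G_{j'}$ with $\phi_j(v)\leq_Q\phi_{j'}(\eta(v))$ for all $v\in V(G_j)$.
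\end{theorem}

The argument of \cite{liu,lt} is long, and we know of no other.
The purpose of this paper is to give a short proof of Theorem \ref{main}.
We use no result of \cite{liu,lt}.
Those works also develop tools for graphs of unbounded tree-width, which we do not attempt to replace.

\subsection{Proof sketch and organization}

We follow the scheme of Robertson and Seymour \cite{rs4}, in the form given by Geelen, Gerards and Whittle \cite{ggw}.
Each graph is recursively cut into pieces with small boundary, and a minimal bad sequence argument is applied to the pieces.
For this we need to embed a piece in a larger piece that contains it, using disjoint paths between their boundaries.
For minors these paths can be contracted.
For topological minors a nontrivial path has to become part of the image of one edge, so the boundary vertex at its end should have only one edge on one of its two sides.

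Liu and Thomas discovered that, when a Robertson chain is excluded, cuts of this kind occur within every long linked sequence of separations, apart from the vertices common to all the separators.
We owe to them this idea, and the device of recording whether a boundary vertex has zero, one or more edges on a given side.
Their main difficulty is to insert these cuts into a tree-decomposition, since one insertion can undo another.
Our proof differs from theirs in four places.

First, in Section \ref{sec:terms} we define the order of a separation so that a boundary vertex costs $1$ if it has degree one on some side, and costs $2$ otherwise.
This function is symmetric and submodular, so the usual uncrossing argument gives a linked decomposition for it (Section \ref{sec:linked}).
Nothing has to be inserted afterwards.
This replaces \cite[Section 5]{lt}.

Second, in Section \ref{sec:pieces} we compare two pieces by asking whether one can replace the other in every context.
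Comparisons can then be combined by transitivity, one piece at a time.
This replaces the encodings of \cite[Section 7]{lt}.

Third, in Section \ref{sec:paths} we take edge-disjoint paths of minimum total length through a long linked sequence of separations.
Two of them with many common vertices would contain a long Robertson chain.
So the paths are disjoint on a long stretch, and counting shows that the separations there are of the required kind.
This replaces the analysis of jumps in \cite[Sections 3 and 4]{lt}.

Fourth, in Section \ref{sec:tree} we prove a tree lemma that needs only \emph{one} comparable pair in each long linked sequence.
This replaces the decorated trees of \cite[Sections 6 and 8]{lt}.
Theorem \ref{main} is deduced in Section \ref{sec:final}.

\section{Terminology}\label{sec:terms}

\subsection{Standard facts}

In any quasi-order, subsets and finite unions of wqo sets are wqo.
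The product of two wqo sets, ordered coordinatewise, is wqo.
We also use the following two classical results.
\begin{itemize}
\item \emph{Menger's theorem} (see \cite{diestel}).
Let $L,R$ be disjoint sets of vertices of a graph $G$.
If at least $s$ edges leave $U$ whenever $R\subseteq U\subseteq V(G)-L$, then $G$ has $s$ edge-disjoint paths from $L$ to $R$.
\item \emph{The sunflower lemma} \cite{er}.
For all $n$ and $\ell$, every sufficiently long sequence of sets of size at most $n$, not necessarily distinct, has a subsequence of length $\ell$ in which all pairs of terms have the same intersection.
\end{itemize}

\subsection{The order of a set of edges}

Let $G$ be a graph and $A\subseteq E(G)$.
We write $\ov A$ for $E(G)-A$ and $V(A)$ for the set of ends of edges in $A$.
We also regard $A$ as a graph with vertex set $V(A)$.
The degree of $v$ in $A$ is denoted by $d_A(v)$; loops count twice, and $d_A(v)=0$ if $v\notin V(A)$.
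The \emph{boundary} of $A$ is $\partial A=V(A)\cap V(\ov A)$.
Note that every path from $V(\ov A)$ to $V(A)$ meets $\partial A$.
The \emph{order} of $A$ is
\[
\lambda(A)=\sum_{v\in V(G)}\lambda_v(A),
\qquad\text{where}\qquad
\lambda_v(A)=\min\{d_A(v),\,d_{\ov A}(v),\,2\}.
\]
Thus $\lambda(A)=\lambda(\ov A)$ and $|\partial A|\leq\lambda(A)\leq2|\partial A|$.

\begin{lemma}\label{submodular}
For all $A,B\subseteq E(G)$, both $\lambda(A\cap B)+\lambda(A\cup B)$ and $\lambda(A-B)+\lambda(B-A)$ are at most $\lambda(A)+\lambda(B)$.
\end{lemma}

\begin{proof}
If $v$ has degree $d$ in $G$, then $\lambda_v(A)=g(d_A(v))$ for the concave function $g(x)=\min\{x,d-x,2\}$.
The numbers $d_A(v),d_B(v)$ lie between $d_{A\cap B}(v)$ and $d_{A\cup B}(v)$, and the two pairs have the same sum.
So $\lambda_v(A\cap B)+\lambda_v(A\cup B)\leq\lambda_v(A)+\lambda_v(B)$.
Summing over $v$ gives the first inequality.
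The second is the first applied to $A$ and $\ov B$.
\end{proof}

\subsection{Tree-decompositions and hierarchies}

A \emph{tree-decomposition} of $G$ consists of a tree and a \emph{bag} $X_t\subseteq V(G)$ for each node $t$, such that the ends of each edge lie in a common bag, and the nodes whose bags contain any given vertex form a nonempty subtree.
The \emph{tree-width} of $G$ is at most $w$ if all bags can be chosen to have size at most $w+1$.

We work with a rooted form of branch-decompositions.
A \emph{hierarchy} on a nonempty finite set $E$ is a family $\T$ of nonempty subsets of $E$ such that
\begin{itemize}
\item $E\in\T$, and any two members of $\T$ are disjoint or nested, and
\item every member with at least two elements is the disjoint union of two members, called its \emph{children}.
\end{itemize}
So $\T$ is a binary tree with root $E$ whose leaves are the singletons.
The \emph{width} of a hierarchy on $E(G)$ is the largest order of a member.
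The next lemma is the usual bound on branch-width in terms of tree-width \cite{rs10}.

\begin{lemma}\label{hierarchy}
If $G$ has an edge and has tree-width at most $w$, then $E(G)$ has a hierarchy of width at most $2w+2$.
\end{lemma}

\begin{proof}
Root a tree-decomposition with bags of size at most $w+1$, and assign each edge to one node whose bag contains its ends.
Let $E_t$ be the set of edges assigned to $t$ or its descendants.
Then $E_t$ is partitioned into the single edges assigned to $t$ and the nonempty sets $E_c$ for the children $c$ of $t$.
For each $t$, take these parts and the unions formed by merging them one at a time.
Together these sets form a hierarchy.
Each part at $t$ has its boundary in $X_t$, and hence so does each union of parts.
\end{proof}

\section{Making a hierarchy linked}\label{sec:linked}

Let $\T$ be a hierarchy on $E(G)$.
For members $B\subseteq A$ of $\T$, the \emph{interval} $[B,A]$ is $\{D\in\T:B\subseteq D\subseteq A\}$.
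The \emph{value} $\mu(I)$ of an interval $I$ is the least order of a member of $I$.
We call $\T$ \emph{linked} if $\lambda(C)\geq\mu([B,A])$ for all $A,B\in\T$ and all sets $C$ with $B\subseteq C\subseteq A$.

The following is a rooted version of a theorem of Geelen, Gerards and Whittle \cite[Theorem 2.1]{ggw} on symmetric submodular functions, which goes back to Thomas \cite{thomas} (see also \cite{bd}).
We include a proof for completeness.
The construction is theirs, with a different count at the end.

\begin{lemma}\label{linked}
If $E(G)$ has a hierarchy of width at most $n$, then it has a linked hierarchy of width at most $n$.
\end{lemma}

\begin{proof}
Let $E=E(G)$ and $M=4^{|E|}$, so every hierarchy on $E$ has fewer than $M$ intervals.
Among the hierarchies of width at most $n$, choose $\T$ to minimize $\Phi(\T)=\sum_I M^{\mu(I)}$, where the sum is over its intervals.
Suppose that $A,B\in\T$ and $B\subseteq C\subseteq A$ with $\lambda(C)<\mu([B,A])$.
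A \emph{side member} is a member of $\T$ contained in $A-B$, and $C$ \emph{splits} it if it meets both $C$ and $\ov C$.
Given $A$ and $B$, choose $C$ so that $c=\lambda(C)$ is minimum and, subject to this, $C$ splits as few side members as possible.

For $D\in\T$, define
\[
D^-=D\cap C,
\qquad
D^+=\begin{cases}D\cup C&\text{if }B\subseteq D,\\ D-C&\text{otherwise.}\end{cases}
\]
Both maps preserve inclusion and disjointness, and $A^-=B^+=C$.
Let $\T^-$ and $\T^+$ consist of the nonempty sets $D^-$ and $D^+$, respectively, and let $\T'=\T^-\cup\T^+$.

\claim{1}{$\T'$ is a hierarchy on $E$.}
For any nonempty $F\subseteq E$, the nonempty traces $D\cap F$ with $D\in\T$ form a hierarchy on $F$.
Indeed, if a trace has at least two elements, then both children of the smallest $D$ with that trace meet $F$.
Taking $F=C$ gives $\T^-$.
Taking $F=\ov C\cup\{b\}$ for some $b\in B$, and then replacing $b$ by all the elements of $C$, gives $\T^+$.
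So $\T'$ is obtained by attaching the tree $\T^-$ at the leaf $C$ of $\T^+$.
\claimdone

\claim{2}{Let $D\in\T$. If one of $D^-,D^+$ has order greater than $c$, then its order is at most $\lambda(D)$. If both have order greater than $c$, then both have order less than $\lambda(D)$.}
If $D\in[B,A]$, then $D^-$ and $D^+$ lie between $B$ and $A$, so both have order at least $c$.
The claim follows since $\lambda(D^-)+\lambda(D^+)\leq\lambda(D)+c$.

Next let $D$ be a side member split by $C$.
The sets $C\cup D$ and $C-D$ lie between $B$ and $A$.
Each splits fewer side members than $C$ does: those contained in $D$ are not split, those disjoint from $D$ are unaffected, and those containing $D$ were already split.
So both sets have order greater than $c$.
Lemma \ref{submodular} now gives $\lambda(D\cap C)<\lambda(D)$ and $\lambda(D-C)<\lambda(D)$.

In every other case, $\{D^-,D^+\}$ is $\{D,\emptyset\}$ or $\{D,C\}$.
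\claimdone

Since $c<n$, Claim 2 shows that $\T'$ has width at most $n$.
Call an interval of $\T'$ \emph{high} if its value exceeds $c$.
A high interval does not have $C$ as a member, so its ends $F_1\subseteq F_2$ belong to $\T^\varepsilon$ for the same sign $\varepsilon$.
As $D\mapsto D^\varepsilon$ preserves inclusion and disjointness, there are $D_1\subseteq D_2$ in $\T$ with $D_1^\varepsilon=F_1$ and $D_2^\varepsilon=F_2$.
\emph{Charge} the high interval to one such interval $I=[D_1,D_2]$ of $\T$.
It contains $D^\varepsilon$ for every $D\in I$.

An interval $I$ of $\T$ is charged at most once for each sign.
Apply Claim 2 to a member of $I$ of least order.
If one interval is charged to $I$, then its value is at most $\mu(I)$; if two are, then both values are less than $\mu(I)$.
In either case they contribute at most $M^{\mu(I)}$ to $\Phi(\T')$.
Nothing is charged to $[B,A]$, because $A^-=B^+=C$.
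So the high intervals contribute at most $\Phi(\T)-M^{c+1}$.
The other intervals contribute less than $M\cdot M^c$.
Hence $\Phi(\T')<\Phi(\T)$, a contradiction.
\end{proof}

\section{Pieces and contexts}\label{sec:pieces}

It is convenient to label edges instead of vertices; vertex labels will be placed on loops in Section \ref{sec:final}.
In this section and the next, a \emph{labelled graph} is a graph whose edges have labels from a fixed well-quasi-order.
For labelled graphs, $H\emb G$ means that there is a homeomorphic embedding $\eta$ of $H$ in $G$ such that each $\eta(e)$ contains an edge whose label is at least the label of $e$.
Such embeddings can be composed, so $\emb$ is transitive.

A \emph{rooted graph} is a labelled graph with a sequence of distinct vertices, its \emph{roots}.
If $K$ and $H$ have equally many roots, then $K\oplus H$ is the labelled graph obtained from their disjoint union by identifying corresponding roots.
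The \emph{truncated degree} of a vertex in a graph is the minimum of its degree and $2$; it is $0$ if the vertex is not in the graph.

A \emph{piece} of a labelled graph $G$ is a nonempty set $A\subseteq E(G)$ with an ordering $v_1,\ldots,v_r$ of $\partial A$.
We regard $A$ as a rooted graph with these roots.
\begin{itemize}
\item The \emph{type} of $A$ is the sequence whose $p$-th term is the pair formed by the truncated degrees of $v_p$ in $A$ and in $\ov A$.
\item A \emph{context} for $A$ is any rooted graph $K$ with $r$ roots such that, for each $p$, the $p$-th root has the same truncated degree in $K$ as $v_p$ has in $\ov A$.
\item For pieces $A$ and $B$, possibly of different graphs, $A\preceq B$ means that they have the same type and $K\oplus A\emb K\oplus B$ for every context $K$ for $A$.
\end{itemize}
Pieces of the same type have the same contexts, so $\preceq$ is a quasi-ordering.
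Comparing graphs with boundary through all their contexts is a familiar device, modelled on the Myhill--Nerode theorem (see \cite{fl}).

\begin{lemma}\label{gluing}
Let $S$ and $S'$ be sets of pieces of order at most $n$.
Suppose that every member of $S$ either has just one edge or is the disjoint union of two pieces of the same graph that belong to $S'$.
If $S'$ is wqo, then so is $S$.
\end{lemma}

\begin{proof}
For a piece with one edge there are, up to isomorphism, finitely many possibilities for the type and the unlabelled rooted graph.
Since the labels are wqo, so are these pieces.
It remains to consider an infinite sequence of pieces $A=A_1\cup A_2$, where $A_1,A_2\in S'$ are disjoint.

By passing to a subsequence, we may assume that all terms agree in the types of $A,A_1,A_2$ and in which entries of their three root sequences coincide.
Since $S'\times S'$ is wqo, there are a term $A=A_1\cup A_2$ and a later term $B=B_1\cup B_2$ with $A_1\preceq B_1$ and $A_2\preceq B_2$.
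We show that $A\preceq B$.

Let $K$ be a context for $A$, and let $Y=\partial A_1\cup\partial A_2$.
Then $\partial A\subseteq Y\subseteq V(A)$ and $V(A_i)\cap Y=\partial A_i$ for $i=1,2$.
By taking copies, we may assume that $B_i$ has the same root sequence as $A_i$, that $B$ and $K$ have the same root sequence as $A$, and that no two of $K,A_1,A_2,B_1,B_2$ share an edge or share a vertex outside $Y$.

At each vertex of $Y$, the graph $K$ has the same truncated degree as $\ov A$, and $B_1$ has the same truncated degree as $A_1$.
Hence on $Y$ the truncated degrees of $K\cup A_2$ are those of $\ov A\cup A_2=\ov{A_1}$, and the truncated degrees of $K\cup B_1$ are those of $\ov A\cup A_1=\ov{A_2}$.
So $K\cup A_2$, rooted at $\partial A_1$, is a context for $A_1$, and $K\cup B_1$, rooted at $\partial A_2$, is a context for $A_2$.
Therefore
\[
K\oplus A=K\cup A_1\cup A_2\ \emb\ K\cup B_1\cup A_2\ \emb\ K\cup B_1\cup B_2=K\oplus B.\qedhere
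\]
\end{proof}

\section{Looking for disjoint paths}\label{sec:paths}

In this section we show that every long linked sequence of nested pieces contains a comparable pair.

\subsection{Paths that meet often}

The next lemma is our only use of the excluded chain.
Its proof is the standard exchange of tails.

\begin{lemma}\label{few}
Let $G$ be a graph that does not contain the Robertson chain of length $k$ as a topological minor, and let $L,R\subseteq V(G)$ be disjoint.
If $G$ has $s$ edge-disjoint paths from $L$ to $R$, then they can be chosen so that any two share at most $k$ vertices.
\end{lemma}

\begin{proof}
Choose the paths with as few edges in total as possible, and let $P,P'$ be two of them.
Suppose that $P$ visits $u$ before $v$, while $P'$ visits $v$ before $u$.
Follow $P$ to $u$ and continue along $P'$; also follow $P'$ to $v$ and continue along $P$.
These two walks from $L$ to $R$ are edge-disjoint and use a proper subset of $E(P)\cup E(P')$.
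Replacing $P,P'$ by paths contained in these walks contradicts our choice.

So $P$ and $P'$ visit their common vertices in the same order.
If there are $k+1$ common vertices, then the segments of $P$ and $P'$ between the first $k+1$ of them form a subdivision of the Robertson chain of length $k$, a contradiction.
\end{proof}

\subsection{From paths to comparable pieces}

\begin{lemma}\label{pair}
For any positive integers $k,n$, there is an integer $N$ with the following property.
Let $G$ be a labelled graph that does not contain the Robertson chain of length $k$ as a topological minor.
Let $A_1\supseteq A_2\supseteq\cdots\supseteq A_N$ be pieces of $G$ of the same order $m\leq n$, such that $\lambda(C)\geq m$ whenever $A_N\subseteq C\subseteq A_1$.
Then $A_j\preceq A_i$ for some $i<j$.
\end{lemma}

\begin{proof}
Let $\ell=(kn^2+1)(n!+1)+1$.
Each boundary has at most $n$ vertices.
So if $N$ is large enough in terms of $k$ and $n$, then the sunflower lemma and the pigeonhole principle give a subsequence, which we rename $A_1,\ldots,A_\ell$, and a set $Z$ such that
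\begin{itemize}
\item $\partial A_i\cap\partial A_j=Z$ for all $i\neq j$, and
\item all the $A_i$ have the same type, and each vertex of $Z$ has the same position in all their root sequences.
\end{itemize}
If $i<j$, then a vertex of $V(\ov{A_i})\cap V(A_j)$ lies in both $\partial A_i$ and $\partial A_j$.
Thus
\begin{equation}\label{core}
V(\ov{A_i})\cap V(A_j)=Z\qquad\text{for all }i<j.
\end{equation}
A vertex $z\in Z$ has the same truncated degree in $A_1$ as in $A_\ell$, and the same in $\ov{A_1}$ as in $\ov{A_\ell}$.
So $\lambda_z(C)$ is the same for all $C$ with $A_\ell\subseteq C\subseteq A_1$.
Put $s=m-\sum_{z\in Z}\lambda_z(A_1)$ and $X_i=\partial A_i-Z$.
Then, for all such $C$ and all $i$,
\begin{equation}\label{count}
\sum_{v\notin Z}\lambda_v(C)\ \geq\ s\ =\ \sum_{v\in X_i}\lambda_v(A_i).
\end{equation}
Let $L=V(\ov{A_1})-Z$ and $R=V(A_\ell)-Z$.
These sets are disjoint by \eqref{core}.

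\claim{1}{$G-Z$ has $s$ edge-disjoint paths from $L$ to $R$.}
Let $R\subseteq U\subseteq V(G)-(L\cup Z)$, and let $C$ consist of $A_\ell$ and all edges with an end in $U$.
Since $U$ is disjoint from $V(\ov{A_1})$, we have $A_\ell\subseteq C\subseteq A_1$.
If $v\in U$, then $\lambda_v(C)=0$.
If $v\notin U\cup Z$, then $v\notin V(A_\ell)$, so $\lambda_v(C)$ is at most the number of edges between $v$ and $U$.
By \eqref{count}, at least $s$ edges of $G-Z$ leave $U$.
The claim follows from Menger's theorem.
\claimdone

Let $\PP$ be a set of $s$ such paths, chosen as in Lemma \ref{few} and directed from $L$ to $R$.
(Possibly $s=0$.)
The set $W$ of vertices that lie on more than one of them has size at most $kn^2$.
The $\ell-1$ sets $V(A_i)-V(A_{i+1})$ are pairwise disjoint, so some $n!+1$ consecutive ones avoid $W$.
That is, there are $a$ and $b=a+n!<\ell$ such that $V(A_a)-V(A_{b+1})$ avoids $W$.
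Since $V(\ov{A_b})\cap V(A_{b+1})=Z$ also avoids $W$, we obtain
\begin{equation}\label{clean}
W\cap V(A_i)\cap V(\ov{A_j})=\emptyset\qquad\text{whenever }a\leq i\leq j\leq b.
\end{equation}

\claim{2}{Let $a\leq i\leq b$.
Each $P\in\PP$ meets $X_i$ in exactly one vertex $x_i(P)$, the map $x_i:\PP\to X_i$ is a bijection, and $\lambda_v(A_i)=1$ for all $v\in X_i$.
An edge of $P$ belongs to $A_i$ if and only if it comes after $x_i(P)$.}
Each $P\in\PP$ runs from $V(\ov{A_i})$ to $V(A_i)$ and avoids $Z$, so it meets $X_i$.
By \eqref{clean}, no vertex of $X_i$ lies on two of the paths.
Hence
\[
s\leq\sum_{P\in\PP}|V(P)\cap X_i|\leq|X_i|\leq\sum_{v\in X_i}\lambda_v(A_i)=s.
\]
Equality throughout gives the first sentence of the claim.
An edge of $A_i$ before $x_i(P)$, or an edge of $\ov{A_i}$ after it, would give a subpath of $P$ from $V(\ov{A_i})$ to $V(A_i)$ that avoids $\partial A_i$, which is impossible.
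\claimdone

Each map $x_i$ assigns the paths bijectively to the $s$ root positions not occupied by $Z$.
Since $s!\leq n!$, there are $a\leq i<j\leq b$ such that $x_i(P)$ and $x_j(P)$ have the same position for every $P\in\PP$.
We show that $A_j\preceq A_i$.

The vertices $x_i(P)$ and $x_j(P)$ are distinct, as $X_i\cap X_j=\emptyset$.
Let $P^*$ be the subpath of $P$ between them.
By Claim 2 and $A_j\subseteq A_i$, all its edges lie in $A_i-A_j$.
So the paths $P^*$ are pairwise disjoint by \eqref{clean}.
Moreover, $P^*$ meets $\partial A_i$ only in $x_i(P)$.
It meets $V(A_j)$ only in $x_j(P)$, since any vertex of $P^*$ in $V(A_j)$ lies in $\partial A_j$.

Let $K$ be a context for $A_j$.
Inside $K\oplus A_i$, the subgraphs $K$ and $A_j$ meet exactly in $Z$, by \eqref{core}, and each vertex of $Z$ has the same position among the roots of both.
Every other root of $K$ is joined to the corresponding root of $A_j$ by one of the disjoint paths $P^*$, which has no other vertex in $K\cup A_j$.

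We embed $K\oplus A_j$ in $K\oplus A_i$.
Start by mapping all edges, the roots in $Z$ and all non-root vertices to themselves.
Each remaining root $v$ corresponds to a path $P\in\PP$.
By Claim 2, $x_j(P)$ has degree one in $A_j$ or in $\ov{A_j}$.
\begin{itemize}
\item If it has degree one in $A_j$, map $v$ to $x_i(P)$, and extend the image of the unique edge of $A_j$ at $v$ along $P^*$.
\item Otherwise $v$ has degree one in $K$, because $K$ is a context.
Map $v$ to $x_j(P)$, and extend the image of the unique edge of $K$ at $v$ along $P^*$.
\end{itemize}
An edge may be extended at both ends, but each $P^*$ is used by only one edge.
So this is a homeomorphic embedding.
The image of each edge contains that edge, so the labels are respected.
Hence $K\oplus A_j\emb K\oplus A_i$.
\end{proof}

\section{A tree lemma}\label{sec:tree}

This section is independent of the previous ones.
Let $F$ be a disjoint union of possibly infinitely many finite rooted trees, and let $\lambda:V(F)\to\{0,1,\ldots,n\}$.
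As in \cite{lt}, we call a node $u$ a \emph{precursor} of a node $t$ if $u$ is a proper ancestor of $t$ and $\lambda(u)=\lambda(t)\leq\lambda(x)$ for all nodes $x$ between them.
This relation is transitive.

The tree lemmas of \cite{rs4,ggw} require a node to be comparable with each of its precursors.
We weaken this requirement by iterating the minimal bad sequence argument of Nash-Williams \cite{nw}, which is Claim 1 below.

\begin{lemma}\label{tree}
Let $F$ and $\lambda$ be as above, let $\preceq$ be a quasi-ordering of $V(F)$, and let $N$ be a positive integer.
Assume the following.
\begin{itemize}
\item[{\rm(T1)}] If each of $t_1,\ldots,t_N$ but the last is a precursor of the next, then $t_j\preceq t_i$ for some $i<j$.
\item[{\rm(T2)}] A set of nodes is wqo whenever the set of all children of its members is wqo.
\end{itemize}
Then $V(F)$ is wqo.
\end{lemma}

\begin{proof}
Say that $u$ \emph{dominates} $t$ if $u$ is a precursor of $t$ and $t\preceq u$.
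This relation is transitive.
For $S\subseteq V(F)$, let $D(S)$ be the set of nodes dominated by some member of $S$.

\claim{1}{If $S$ is not wqo, then there is $S'\subseteq S\cup D(S)$ such that $S'$ is not wqo but $D(S')$ is wqo.}
Choose a bad sequence $t_1,t_2,\ldots$ in $S\cup D(S)$ term by term, so that $t_i$ has as few descendants as possible subject to $t_1,\ldots,t_i$ beginning a bad sequence in $S\cup D(S)$.
Let $S'=\{t_1,t_2,\ldots\}$.
By transitivity, $D(S')\subseteq D(S)$.

Suppose that $u_1,u_2,\ldots$ is a bad sequence in $D(S')$, where $t_{f(j)}$ dominates $u_j$.
By dropping initial terms, we may assume that $f(1)\leq f(j)$ for all $j$.
Then $t_1,\ldots,t_{f(1)-1},u_1,u_2,\ldots$ is bad, because $t_i\preceq u_j$ with $i<f(1)$ would give $t_i\preceq t_{f(j)}$.
But $u_1$ has fewer descendants than $t_{f(1)}$, a contradiction.
\claimdone

Suppose that $S_0=V(F)$ is not wqo.
We construct sets $S_1,S_2,\ldots$, none of them wqo, such that for every $i\geq1$,
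\begin{itemize}
\item[(i)] each member of $S_i$ equals, or is dominated by, a child of a member of $S_{i-1}$,
\item[(ii)] $D(S_i)$ is wqo, and $S_i$ is disjoint from $D(S_1)\cup\cdots\cup D(S_{i-1})$, and
\item[(iii)] $\lambda$ has a constant value $m_i$ on $S_i$.
\end{itemize}
Given $S_{i-1}$, the set of children of its members is not wqo, by (T2).
Apply Claim 1 to this set to obtain $S'$.
Remove the wqo set $D(S_1)\cup\cdots\cup D(S_{i-1})$ from $S'$, and partition the rest according to the value of $\lambda$.
Some part is not wqo, and we take it as $S_i$.

Let $m$ be the least number that occurs infinitely often in $m_1,m_2,\ldots$.
Choose $i_1<\cdots<i_N$ with $m_{i_1}=\cdots=m_{i_N}=m$ and $m_i\geq m$ for all $i\geq i_1$.
Start from any node of $S_{i_N}$ and apply (i) repeatedly.
This gives nodes $t_i\in S_i$ for $i_1\leq i\leq i_N$ such that, for $i>i_1$, the node $t_i$ equals or is dominated by a child of $t_{i-1}$.
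On the path from that child to $t_i$, all values of $\lambda$ are at least $m_i\geq m$.
So each of $t_{i_1},\ldots,t_{i_N}$ is a precursor of all the later ones.
By (T1), one of them dominates a later one.
This contradicts (ii).
\end{proof}

\section{Application to graphs}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that every $G_i$ has a vertex.
Add to $Q$ a new element $*$ that is comparable only with itself; the result is again wqo.
Let $H_i$ be the labelled graph obtained from $G_i$ by giving every edge the label $*$ and adding at each vertex $v$ a new loop with label $\phi_i(v)$.
Loops do not affect tree-width and lie in no subdivision of a Robertson chain.
So $H_i$ has tree-width at most $w$ and does not contain the Robertson chain of length $k$ as a topological minor.

Let $n=2w+2$.
By Lemmas \ref{hierarchy} and \ref{linked}, $E(H_i)$ has a linked hierarchy $\T_i$ of width at most $n$.
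Make each member of $\T_i$ a piece by ordering its boundary arbitrarily.
Let $F$ be the disjoint union of the rooted trees $\T_i$, with the order function $\lambda$ and the quasi-ordering $\preceq$ of pieces.
Let $N$ be given by Lemma \ref{pair}.

If each of $A_1,\ldots,A_N$ but the last is a precursor of the next, then these pieces have the same order $m$, and $[A_N,A_1]$ has value $m$.
Since the hierarchy is linked, every set between $A_N$ and $A_1$ has order at least $m$.
So Lemma \ref{pair} gives (T1).
Lemma \ref{gluing} gives (T2).
By Lemma \ref{tree}, $V(F)$ is wqo.

In particular, $E(H_j)\preceq E(H_{j'})$ for some $j<j'$.
These pieces have empty boundary, so the null graph is a context for them.
As $H_j$ and $H_{j'}$ have no vertices of degree zero, we get $H_j\emb H_{j'}$, say by $\eta$.

A path or cycle that contains a loop consists of that loop alone.
The image of the new loop at $v$ contains an edge with label in $Q$, so it is the new loop at $\eta(v)$, and $\phi_j(v)\leq_Q\phi_{j'}(\eta(v))$.
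The image of an edge of $G_j$ contains an edge with label $*$, so it contains no new loop.
Hence $\eta$ restricts to the required homeomorphic embedding of $G_j$ in $G_{j'}$.
\end{proof}

\end{document}
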